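# The retarded problem for null data on a black hole horizon: exact solvability and the close limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linearized problem in which the shear of a Schwarzschild event horizon is prescribed and no radiation enters from past null infinity. A multipole of the shear admits a finite energy solution if and only if it belongs to the Hardy space of the strip $|\mathrm{Im}\,\tilde v|<4\pi M$ in advanced time. This strip is the plane of the affine parameter, cut along the negative axis. The solution is unique, and it radiates at most one quarter of the energy of the jump of the shear across the cut. The constant is sharp. It follows that the close limit data for a head-on black hole collision have no retarded solution, for any value of the yield parameter. We construct the optimal substitutes, which include the known advanced and two stage solutions, and derive the exact law by which their radiated energy diverges as the boundary conditions are approached.

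## I. INTRODUCTION

In this work we determine which perturbations of a Schwarzschild event horizon $\mathcal H^+$ can occur without incoming radiation from past null infinity $\mathcal I^-$, and what waveform they produce at future null infinity $\mathcal I^+$. We call this the retarded problem.

The problem arose in the null version of the close approximation [1] to a black hole collision. Campanelli, Gómez, Husa, Winicour and Zlochower [2] took horizon data from a conformal model of the merger [3]. Since $\mathcal H^+$ and $\mathcal I^-$ do not meet, they computed instead the advanced solution, which has no radiation at $\mathcal I^+$, as the first of two stages. Husa, Zlochower, Gómez and Winicour [4] carried out the second stage by adding a solution that cancels the incoming radiation. As they point out, this addition changes the data on the event horizon. It was left open whether that change can be avoided, and how small it can be made.

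Much of the surrounding theory has since become rigorous. Power law tails for the Teukolsky equation have been established [5]. There is a complete scattering theory for scalar waves [6] and for linearized gravity on Schwarzschild [7], with recent results on transversal regularity at the horizon [8]. This theory takes data on both past boundaries or on both future boundaries, so it covers the advanced problem but not the retarded one. Injectivity of a reflection map has been proved inside a charged black hole [9], and quasinormal ringing on the horizon has been related to that at infinity [10]. The reflection coefficient is known to be exponentially small at high frequency, for reasons connected with the singularity $r=0$ [11,12]. To our knowledge, none of this work characterizes the data for which the retarded problem is solvable or decides the close limit case.

We obtain three results.

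1. We give a necessary and sufficient condition for solvability, together with a sharp bound on the radiated energy that holds uniformly in the multipole (Theorem 1).
2. No retarded solution agrees with the close limit data of Ref. [2] on any interval of the horizon. We locate the complex singularity responsible and find the exact high frequency spectrum of the data (Corollary and Theorem 2).
3. If an error of energy $\epsilon$ is allowed, either in the horizon data or as incoming radiation, we find the solution that radiates least. Its radiated energy grows like $\epsilon^{-(1-\gamma)/\gamma}$ times a power of $\log(1/\epsilon)$, where $\gamma\in(0,1)$ is an explicit function of the yield. We determine the constant as well (Theorem 3).

In Sec. II we set up the perturbation equations and prove the estimate that we need for the reflection coefficient. In Sec. III we characterize the admissible null data and analyze the close limit data. In Sec. IV we construct the optimal solutions, and in Sec. V we derive the properties of the waveforms. All results are analytic.

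*Notation and Conventions:* We write $r^*=r+2M\log(r/2M-1)$, $\tilde u=t-r^*$, $\tilde v=t+r^*$ and $\kappa=1/4M$. The affine parameter on $\mathcal H^+$ is $v=e^{\kappa\tilde v}$. It vanishes at the bifurcation sphere, and rescaling it amounts to a time translation. We set $L=\ell(\ell+1)$ and $N=L(L-2)$, with $\ell\ge2$. Fourier transforms are $\hat f(\omega)=\int e^{i\omega t}f\,dt$, and $\|f\|^2=\int|f|^2dt$. The symbol $\sim$ means that the ratio tends to 1.

## II. THE PERTURBATION EQUATIONS

### A. Radiation fields

Each radiative multipole of a vacuum perturbation is described by a gauge invariant function $\Psi$ satisfying

$$(\partial_t^2-\partial_{r^*}^2+V)\Psi=0. \tag{2.1}$$

In odd parity, $V=(1-2M/r)(L/r^2-6M/r^3)$. In even parity, $V$ is the Zerilli potential. Both are positive and integrable in $r^*$. A solution of finite energy has four radiation fields,

$$a=\partial_{\tilde v}\Psi|_{\mathcal I^-},\quad w=\partial_{\tilde u}\Psi|_{\mathcal H^-},\quad b=\partial_{\tilde u}\Psi|_{\mathcal I^+},\quad h=\partial_{\tilde v}\Psi|_{\mathcal H^+},$$

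where $\mathcal H^-$ is the white hole horizon.

We use the normalization of Martel and Poisson [13]. They show that the radiative part of $\delta g_{AB}$ is $r\Psi$ times a tensor harmonic at $\mathcal I^+$, and $2M\Psi$ times the same harmonic on $\mathcal H^+$. Thus $b$ is the news and $h$ is the horizon shear. Up to a constant factor,

$$h=\partial_{\tilde v}J=\kappa v\,J'(v), \tag{2.2}$$

where $J$ is the multipole of the conformal 2-metric used in Ref. [2]. The Weyl data $\psi_0\propto J''\propto v^{-2}(\partial_{\tilde v}-\kappa)h$ determine a square integrable $h$ uniquely. Prescribing $h$ is therefore the same as prescribing null data for the Teukolsky equation. A radiation field $f$ carries energy $N\|f\|^2/64\pi$, and we omit the factor $N/64\pi$ when $\ell$ is fixed.

For real $\omega\ne0$, let $g$ be the solution of

$$\partial_{r^*}^2g+(\omega^2-V)g=0 \tag{2.3}$$

that behaves as $e^{i\omega r^*}$ at infinity. At the horizon it behaves as $Ae^{i\omega r^*}+Be^{-i\omega r^*}$. The coefficients are continuous in $\omega$, are conjugated by $\omega\to-\omega$, and satisfy $|A|^2=1+|B|^2$. Their moduli are the same in the two parities [14].

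We use the following standard result of one-dimensional scattering theory [15]; see also Ref. [7]. The maps from a finite energy solution to $(a,w)$ and to $(h,b)$ are unitary onto $L^2\oplus L^2$, and

$$\hat h=\bar A\,\hat a+B\,\hat b,\qquad \hat w=\bar B\,\hat a+A\,\hat b. \tag{2.4}$$

The *advanced solution* has $b=0$. It exists for every $h\in L^2$ and has $\hat a=\hat h/\bar A$. A *retarded solution* is a finite energy solution with $a=0$.

### B. The reflection coefficient

The retarded problem requires division by $B$, so we need to control $B$ at every real frequency.

**Lemma 1.** *For every $\ell\ge2$ and real $\omega\neq0$,*

$$|B(\omega)|\sinh(4\pi M|\omega|)>1. \tag{2.5}$$

*For fixed $\ell$, the left side tends to 1 as $|\omega|\to\infty$.*

The limit agrees with the known asymptotics [11,12], and the idea of continuing the solution to $r=0$ comes from the monodromy method [11]. We include a full proof because the lemma is the basis of everything that follows.

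*Proof.* We take odd parity, $2M=1$ and $\omega>0$. As an equation in $r$, Eq. (2.3) has real rational coefficients and singular points $0,1,\infty$.

*Step 1: conserved currents.* Continue $g$ into $\mathrm{Im}\,r>0$. The expansion $g=e^{i\omega r}(r-1)^{i\omega}(1+O(1/r))$ holds, and may be differentiated, for $0\le\arg r\le\pi$ ([16], Ch. 7).

Put $\xi=r+\log|r-1|$. The current $Q=\mathrm{Im}(\bar g\,\partial_\xi g)$ is constant on each of the intervals $(0,1)$ and $(-\infty,0)$. Passing above $r=1$ replaces $r^*$ by $\xi+i\pi$. Evaluating $Q$ as $r\to1^-$ and as $r\to-\infty$ gives

$$Q_{(0,1)}=\omega\left(|A|^2e^{-2\pi\omega}-|B|^2e^{2\pi\omega}\right),\qquad Q_{(-\infty,0)}=\omega e^{-2\pi\omega}.$$

Hence

$$Q_{(-\infty,0)}-Q_{(0,1)}=2\omega|B|^2\sinh2\pi\omega. \tag{2.6}$$

*Step 2: the jump at $r=0$.* There are Frobenius solutions with real coefficients,

$$g_1=r^3(1+\dots),\qquad g_2=r^{-1}(1+\dots)+Cg_1\log r,$$

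and they satisfy $g_2\partial_\xi g_1-g_1\partial_\xi g_2=-4$. To find $C$, note that $\chi=e^{i\omega\xi}g_2$ satisfies

$$r^2(r-1)\chi''+(r-2i\omega r^3)\chi'-(Lr-3)\chi=0.$$

Its first coefficients obey

$$(n-3)(n+1)\chi_n=[(n-1)(n-2)-L]\chi_{n-1}-2i\omega(n-2)\chi_{n-2}.$$

Starting from $\chi_{-1}=1$, we get $\chi_0=(L-2)/3$, $\chi_1=(N-6i\omega)/12$ and $\chi_2=L\chi_1/3$. At $n=3$ the left side is replaced by $4C$, so

$$4C=(2-L)\chi_2-2i\omega\chi_1=-(\omega^2+N^2/36).$$

Write $g=c_1g_1+c_2g_2$, so that $Q_{(0,1)}=-4\,\mathrm{Im}(\bar c_2c_1)$. Passing above $r=0$ replaces $\log r$ by $\log|r|+i\pi$, and hence $c_1$ by $c_1+i\pi Cc_2$. Equation (2.6) becomes

$$2\omega|B|^2\sinh2\pi\omega=\pi(\omega^2+N^2/36)\,|c_2|^2. \tag{2.7}$$

*Step 3: the negative axis.* Put $\rho=-r$ and $y=-\xi=\rho-\log(1+\rho)$. Then $G=e^{\pi\omega}g$ behaves as $e^{-i\omega y}$ at infinity and solves

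$$G_{yy}+(\omega^2-U)G=0,\qquad U=\frac{L}{\rho^2}+\frac{L+3}{\rho^3}+\frac3{\rho^4}. \tag{2.8}$$

Since $y\sim\rho^2/2$ at the origin, $G\sim c_3y^{-1/2}$ there, with $|c_2|^2=2e^{-2\pi\omega}|c_3|^2$.

We compare $U$ with $U_0=3/(4y^2)$. The difference $U-U_0$ is $O(y^{-3/2})$ at the origin and $O(y^{-2})$ at infinity. From $L\ge6$ and $y\ge\rho^2/[2(1+\rho)]$ we obtain

$$-\frac{dU}{d\rho}\ge\frac{12+27\rho+12\rho^2}{\rho^5}>\frac{12(1+\rho)^2}{\rho^5}\ge\frac{3\rho}{2y^3(1+\rho)}=-\frac{dU_0}{d\rho}.$$

Thus $U-U_0$ decreases to zero, and in particular is positive.

Define

$$p=\tfrac12\pi\omega y\,|H^{(1)}_1(\omega y)|^2,\qquad \Theta=\omega\int_0^y\frac{dy}{p}.$$

The functions $\sqrt p\,e^{\pm i\Theta}$ solve Eq. (2.8) with $U_0$ in place of $U$. By Nicholson's formula, $p$ decreases to 1 ([17], §13.74). At the origin, $p\sim2/(\pi\omega y)$ and $\Theta\sim\pi\omega^2y^2/4$.

A function $\sqrt p\,Z(\Theta)$ solves Eq. (2.8) precisely when

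$$Z''+(1-q)Z=0,\qquad q=p^2(U-U_0)/\omega^2.$$

Here $q$ is positive and decreases to zero. Also

$$\delta:=\int_0^\infty q\min(\Theta,1)\,d\Theta\le\text{const}\int_0^\infty(U-U_0)\min(y,1/\omega)\,dy,$$

which is finite and tends to zero as $\omega\to\infty$. The Volterra equation

$$Z=\sin\Theta+\int_0^\Theta\sin(\Theta-\Theta')\,qZ\,d\Theta'$$

therefore has a solution, and Gronwall's inequality gives $|Z|\le e^\delta\min(\Theta,1)$. The limit $\mathcal A$ of $Z^2+Z'^2$ at infinity exists and is at most $(1+\delta e^\delta)^2$.

The quantity $Z'^2+(1-q)Z^2$ has derivative $-q'Z^2\ge0$. It tends to 1 at the origin, where $qZ^2=O(y^{1/2})$, and to $\mathcal A$ at infinity. Thus

$$\mathcal A\ge1,\qquad \mathcal A\to1\ \text{ as }\ \omega\to\infty.$$

The Wronskian of $G$ and $\sqrt p\,Z$ is constant. Its squared modulus is $\omega^2\mathcal A$ at infinity. At the origin, where $\sqrt p\,Z\sim\sqrt{\pi/8}\,(\omega y)^{3/2}$, it is $\pi\omega^3|c_3|^2/2$. Hence $|c_3|^2=2\mathcal A/(\pi\omega)$.

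*Step 4: conclusion.* Substitution in Eq. (2.7) gives

$$|B|^2\sinh^22\pi\omega=\mathcal A\,(1-e^{-4\pi\omega})\left(1+\frac{N^2}{36\omega^2}\right).$$

The right side tends to 1. It exceeds 1 because $N^2/36\ge16$ and $e^{4\pi\omega}>1+\omega^2/16$. ∎

## III. NULL DATA FOR A RETARDED PERTURBATION

### A. Admissible data

Let $H^2$ be the Hardy space of functions holomorphic in the strip $|\mathrm{Im}\,\tilde v|<4\pi M$ whose $L^2$ norms on horizontal lines are bounded. By the Paley–Wiener theorem [18], $h\in H^2$ if and only if $e^{4\pi M|\omega|}\hat h\in L^2$. Such a function has $L^2$ boundary values, and their difference

$$[h](\tilde v)=h(\tilde v+4\pi iM)-h(\tilde v-4\pi iM)$$

has transform $2\sinh(4\pi M\omega)\hat h$. The map $v=e^{\kappa\tilde v}$ takes the strip onto the plane cut along $v\le0$, and $[h]$ is the jump across this cut.

**Theorem 1.** *Fix $\ell\ge2$ and a parity, and let $h\in L^2$.*

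*(a) A retarded solution with horizon shear $h$ exists if and only if $h\in H^2$. It is unique, with*

$$\hat b=\hat h/B,\qquad \hat w=A\hat h/B. \tag{3.1}$$

*(b) Its radiated energy satisfies*

$$\|b\|^2\le\tfrac14\,\|[h]\|^2, \tag{3.2}$$

*and the constant $1/4$ is best possible for every $\ell$.*

*(c) A retarded solution is determined by the values of $h$ on any interval.*

*Proof.* Every pair $(h,b)\in L^2\oplus L^2$ belongs to exactly one finite energy solution. Since $A\neq0$, Eq. (2.4) shows that this solution is retarded if and only if $\hat h=B\hat b$. By Lemma 1, $B$ has no real zeros. A retarded solution therefore exists if and only if $\hat h/B\in L^2$, and it is then given by Eq. (3.1).

If $h\in H^2$, Eq. (2.5) gives

$$|\hat h/B|\le\sinh(4\pi M|\omega|)\,|\hat h|.$$

This proves existence and Eq. (3.2).

Conversely, suppose $\hat h=B\hat b$ with $b\in L^2$. The limit in Lemma 1 and the continuity of $B$ show that $e^{4\pi M|\omega|}|B|$ is bounded for $M|\omega|\ge1$. Together with $h\in L^2$, this gives $h\in H^2$.

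For sharpness, take $\hat h$ supported in a band of frequencies that moves to infinity. The ratio of the two sides of Eq. (3.2) then tends to 1.

Finally, the difference of two retarded solutions has analytic horizon shear. If this vanishes on an interval, it vanishes identically, and (c) follows from (a). ∎

The bound (3.2) does not depend on $\ell$, so it can be summed. Consider horizon data of finite total energy with infinitely many multipoles. For a retarded solution to exist, it is necessary that every multipole lie in $H^2$. It is sufficient that, in addition, the total energy of the jump be finite. The total radiated energy is then at most one quarter of that energy.

The jump thus acts as the source of the waveform, and data without a jump cannot be realized.

**Corollary.** *Let $J(v)$ be nonconstant and real analytic on the complete affine line $-\infty<v<\infty$. Then no retarded solution has horizon shear $\kappa vJ'(v)$ on any interval of $v>0$.*

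*Proof.* Suppose that one does. Its shear $h$ is holomorphic in the cut $v$ plane. The function $\kappa vJ'$ is holomorphic in a neighborhood of the real axis, which we may choose so that it remains connected when the cut is removed. By the identity theorem, the two functions agree in this cut neighborhood.

The boundary values of $h$ on the two sides of the cut therefore coincide, so $[h]=0$. Equation (3.2) gives $b=0$, and then $\hat h=B\hat b=0$. Hence $J$ is constant, a contradiction. ∎

### B. Close limit data

Reference [2] describes the collision in time reversed form, on a white hole horizon with affine parameter $u=-v$. The data are pure quadrupole. With the normalization used there, they are

$$J=-\frac1\tau,\qquad u(\tau)=\int_{-1/\eta}^{\tau}P(\tau')\,d\tau',\qquad \tau<0, \tag{3.3}$$

where $\eta>0$ is the yield and

$$P(\tau)=\frac{(\tau_--\tau)^{2-k}(\tau_+-\tau)^{2+k}}{\tau^2(1-\tau)^2},\qquad \tau_\pm=\frac{5\pm\sqrt{13}}2,\qquad k=\frac4{\sqrt{13}}. \tag{3.4}$$

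Our $P$ is the reciprocal of the function $\Lambda$ of Ref. [2]. Note that $0<\tau_-<1<\tau_+$ and $1<k<3/2$.

The function $u(\tau)$ maps $(-\infty,0)$ analytically onto the real line, with positive derivative. Hence $J$ is real analytic along the complete generators, and the Corollary applies. **For no value of $\eta$ do the close limit data have a retarded solution.** The same holds for any other version of the model in which $J$ is analytic on the whole affine line.

To measure the failure, we continue the data to complex $u$. Equation (3.3) defines a Schwarz–Christoffel map of the half-plane $\mathrm{Im}\,\tau>0$. Put

$$u_+=u(\tau_+),\qquad \nu=\frac1{3+k},\qquad C_+=\frac{13^{1-k/2}}{\tau_+^2(\tau_+-1)^2}.$$

**Lemma 2.** *We have $\mathrm{Im}\,u_+=12\pi$. The real function $\tau(u)$ continues holomorphically, without zeros, to the plane with the two rays $u_++[0,\infty)$ and $\bar u_++[0,\infty)$ removed. On this branch, $\tau\sim u$ as $u\to\infty$ in any sector $|\arg(-u)|\le\phi_0<\pi$. Near $u_+$, the function $\tau$ is a convergent power series in*

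$$\zeta=\left(\frac{u-u_+}{\nu C_+}\right)^{\nu},\qquad \tau=\tau_++\zeta+O(\zeta^2). \tag{3.5}$$

*Proof.* Direct differentiation gives

$$\frac{d}{d\tau}\log(\tau^2P)=\frac{2\tau^2}{(\tau-1)(\tau^2-5\tau+3)}.$$

This vanishes at $\tau=0$, so $P$ has no residue there. At infinity it gives $P=1-12/\tau+O(\tau^{-2})$, so that

$$u=\tau-12\log(-\tau)+c+O(1/\tau) \tag{3.6}$$

with $c$ real.

Let $\alpha=(k-1)\pi$, which lies in $(0,\pi/2)$. On $(\tau_-,\tau_+)$, the boundary value of $P$ from above is $-e^{i\alpha}|P|$. On the rest of the real axis it is positive. The boundary values of $u$ are therefore as follows.

- On $(-\infty,0)$ and $(0,\tau_-]$, $u$ is real.
- On $(\tau_-,1)$, $\mathrm{Im}\,u<0$.
- The interval $(1,\tau_+)$ maps onto the ray $u_++e^{i\alpha}(0,\infty)$.
- The interval $[\tau_+,\infty)$ maps onto the ray $u_++[0,\infty)$. By Eq. (3.6), this ray lies at height $12\pi$.
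- As $\tau$ approaches $0$, $1$ or $\infty$, $u\to\infty$.

Near $\tau_+$ we have $u-u_+=\nu C_+\zeta^{1/\nu}$, where $\zeta=(\tau-\tau_+)(1+\dots)$ is a holomorphic coordinate that is real for real $\tau$. For $0<\phi<2\pi$ and small $s>0$, the point $u_++se^{i\phi}$ thus has a preimage in the upper half-plane with $\arg\zeta=\nu\phi$. We continue this preimage along the ray by solving

$$\frac{d\tau}{ds}=\frac{e^{i\phi}}{P(\tau)},$$

for as long as the ray stays in $\mathrm{Im}\,u>0$.

This curve cannot leave the upper half-plane. If it did, it would accumulate at a boundary point where $u$ is finite, $\mathrm{Im}\,u>0$ and $u\notin u_++[0,\infty)$. By the list above, that point lies in $(1,\tau_+)$ and $\phi=\alpha$. Near such a point, $u$ extends to an injective holomorphic map that takes the real axis onto the ray. The curve would then already be real, a contradiction.

These curves depend smoothly on $\phi$. They define a holomorphic inverse $\tau(u)$, with $\mathrm{Im}\,\tau>0$, on the upper half $u$ plane minus the ray $u_++[0,\infty)$. This inverse satisfies Eq. (3.5).

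It remains to identify the branch. As $\phi\to0$, the curves approach $(\tau_+,\infty)$. For large $|u|$ above the ray, our inverse is therefore the inverse $\tau\sim u$ of Eq. (3.6). By the identity theorem, this remains true along large arcs down to the negative real axis. There the inverse of Eq. (3.6) is the original real function $\tau(u)$. A second use of the identity theorem shows that the two agree along the whole real axis. Schwarz reflection completes the proof. ∎

In the upper half $v$ plane, the singularity lies at $v_+=-\bar u_+$. Define $\gamma\in(0,1)$ by $\arg v_+=\pi\gamma$, that is,

$$\cot\pi\gamma=-\frac1{12\pi}\,\mathrm{Re}\int_{-1/\eta}^{\tau_+}P(\tau)\,d\tau, \tag{3.7}$$

where the path runs through the upper half-plane.

The real part of the integral has $\eta$ derivative $-P(-1/\eta)/\eta^2<0$. It is asymptotic to $1/\eta$ for small $\eta$ and to $-c_0\eta$ for large $\eta$, where $c_0=9(\tau_+/\tau_-)^k$. Thus $\gamma$ decreases strictly from 1 to 0 as the yield increases, with

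$$1-\gamma\sim12\eta\quad(\eta\to0),\qquad \gamma\sim\frac{12}{c_0\eta}\quad(\eta\to\infty). \tag{3.8}$$

**Theorem 2.** *The close limit shear is holomorphic in the strip $|\mathrm{Im}\,\tilde v|<4\pi M\gamma$ and in no wider strip. As $\omega\to+\infty$,*

$$|\hat h(\omega)|=K\omega^{-\nu}e^{-4\pi M\gamma\omega}\left(1+O(\omega^{-\nu})\right), \tag{3.9}$$

*where*

$$K=\frac{2\sin(\pi\nu)\,\Gamma(1+\nu)}{\tau_+^2}\left(\frac{\kappa|v_+|}{\nu C_+}\right)^{\nu}.$$

*Proof.* In the upper half $v$ plane, the cut of Lemma 2 runs horizontally to the left from $v_+$. The argument of $v$ increases strictly along it, so $h$ is holomorphic for $|\arg v|<\pi\gamma$.

Put $\tilde v_+=\kappa^{-1}\log v_+$ and $z=\tilde v-\tilde v_+$. Equation (3.5) gives

$$h=\nu j\,z^{\nu-1}\left(1+O(|z|^\nu)\right),\qquad |j|=\tau_+^{-2}\left(\frac{\kappa|v_+|}{\nu C_+}\right)^\nu. \tag{3.10}$$

This is singular at $z=0$, so the strip cannot be widened.

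Choose $\gamma'\in(\gamma,1)$ close to $\gamma$. The part of the cut below the line $\mathrm{Im}\,\tilde v=4\pi M\gamma'$ then lies in the disc where the series (3.5) converges, and we may deform it into a vertical segment.

From Eqs. (2.2) and (3.3), $h=-\kappa v/(\tau^2P)$. This is $O(|v|)$ as $v\to0$ and, by Lemma 2, $O(1/|v|)$ as $v\to\infty$. Both estimates are uniform for $0\le\arg v\le\pi\gamma'$.

We can therefore move the Fourier contour to the line $\mathrm{Im}\,\tilde v=4\pi M\gamma'$, leaving a loop around the segment. The line contributes $O(e^{-4\pi M\gamma'\omega})$. By Watson's lemma for loop integrals ([16], Ch. 4), the leading term in Eq. (3.10) contributes a quantity of modulus

$$2\sin(\pi\nu)\,\Gamma(\nu)\,\nu|j|\,\omega^{-\nu}e^{-4\pi M\gamma\omega}.$$

The remainder is smaller by a factor $O(\omega^{-\nu})$. ∎

## IV. OPTIMAL SOLUTIONS

When $h\notin H^2$, one of the two boundary conditions must be relaxed. There are two ways to do so.

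- **Case I.** Keep the horizon shear $h$ and admit incoming radiation $e=a$.
- **Case II.** Keep $a=0$ and replace the horizon shear by $h-e$.

By Eq. (2.4), the finite energy solutions in either case correspond one to one to the pairs $(e,b)\in L^2\oplus L^2$ with

$$\hat h=\Pi\hat e+B\hat b. \tag{4.1}$$

Here $\Pi=\bar A$ in Case I and $\Pi=1$ in Case II. Let $E(\epsilon)$ be the least radiated energy $\|b\|^2$ compatible with $\|e\|^2\le\epsilon$.

We find the minimum by Tikhonov's method [19]. For $\mu>0$, define

$$\hat e_\mu=\frac{\mu\bar\Pi\,\hat h}{\mu|\Pi|^2+|B|^2},\qquad \hat b_\mu=\frac{\bar B\,\hat h}{\mu|\Pi|^2+|B|^2}. \tag{4.2}$$

Since $|\Pi|\ge1$, we have $|\hat e_\mu|\le|\hat h|$ and $|\hat b_\mu|\le|\hat h|/(2\sqrt\mu)$. Thus both functions lie in $L^2$, and they satisfy Eq. (4.1). For any other pair satisfying Eq. (4.1), the cross terms cancel at each frequency and

$$\|e\|^2+\mu\|b\|^2=\|e_\mu\|^2+\mu\|b_\mu\|^2+\|e-e_\mu\|^2+\mu\|b-b_\mu\|^2.$$

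It follows that

$$E(\|e_\mu\|^2)=\|b_\mu\|^2, \tag{4.3}$$

and that Eq. (4.2) is the only minimizer.

For $h\ne0$, the energy $\|e_\mu\|^2$ is continuous and strictly increasing in $\mu$. It tends to zero as $\mu\to0$, because $B$ has no real zeros. Every sufficiently small $\epsilon$ therefore corresponds to exactly one $\mu$. In particular, Case II shows that arbitrary horizon data in $L^2$ are limits of admissible data.

Both solutions in the literature belong to these families.

- In Case I, the limit $\mu\to\infty$ gives $b=0$ and $\hat a=\hat h/\bar A$. This is the advanced solution of Ref. [2].
- The second stage of Ref. [4] retains the white hole data $\hat w=\bar B\hat h/\bar A$ of the advanced solution and sets $a=0$. By Eq. (2.4), it has $\hat b=\bar B\hat h/|A|^2$ and horizon shear $|B/A|^2\hat h$. This is exactly Case II with $\mu=1$.

The two stage solution is thus the unique retarded solution that minimizes the sum of the radiated energy and the energy of the error in the horizon data.

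## V. WAVEFORMS

### A. Exactly retarded waveforms

Theorem 1 suggests data that are built from their jump. For a smooth function $\sigma$ of compact support in $(0,\infty)$, let

$$J(v)=\int_0^\infty\frac{\sigma(s)}{v+s}\,ds. \tag{5.1}$$

If $\int\sigma\,ds=1$ and $\int\sigma\,ds/s=\eta$, these data share with the close limit both the late time behavior $J\sim1/v$ and the value $J(0)=\eta$.

Using

$$\int_0^\infty \frac{v^{ix}}{(v+s)^2}\,dv=s^{ix-1}\frac{\pi x}{\sinh\pi x},$$

we find that $h\in H^2$ and that the exact retarded waveform is

$$\hat b(\omega)=-\frac{4\pi M\omega}{B(\omega)\sinh4\pi M\omega}\int_0^\infty\sigma(s)\,s^{i\omega/\kappa-1}\,ds. \tag{5.2}$$

The small yield approximation of Ref. [2] is $J=1/(v+1/\eta)$, which corresponds to a delta function $\sigma$. Lemma 1 then gives $|\hat b|\sim4\pi M\eta|\omega|$. In that approximation the waveform survives as a distribution of infinite energy.

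### B. The close approximation waveform

For the exact close limit data, Theorem 2 and Lemma 1 give

$$|\hat a_{\rm adv}|\sim K\omega^{-\nu}e^{-4\pi M\gamma\omega},\qquad |\hat h/B|\sim\tfrac12K\omega^{-\nu}e^{4\pi M(1-\gamma)\omega}. \tag{5.3}$$

The first formula is the high frequency spectrum of the radiation in the advanced solution. With Eq. (3.8), it shows that the shortest time scale of that waveform is proportional to $1/\eta$ at large yield. This quantifies the sharpening seen numerically in Ref. [2].

The second formula shows that the formal retarded spectrum grows exponentially. Allowing waveforms in a Sobolev space of negative order would therefore not restore existence. The solutions (4.2) cut off this growth at the least possible cost, which we now compute.

**Theorem 3.** *For the close limit data with any yield $\eta>0$, and in both Case I and Case II,*

$$\epsilon^{1-\gamma}E(\epsilon)^{\gamma}\sim\mathcal C\left(\log\frac1\epsilon\right)^{-2\nu}\qquad(\epsilon\to0), \tag{5.4}$$

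*where*

$$\mathcal C=(1-\gamma)^{1-\gamma}\gamma^{\gamma+2\nu}D,\qquad D=\frac{K^2(8\pi M)^{2\nu-1}}{4^\gamma\sin\pi\gamma}.$$

*Proof.* Put $\beta=8\pi M$ and $\omega_\mu=\beta^{-1}\log(4/\mu)$. Since $h$ is real,

$$\|e_\mu\|^2=\frac1\pi\int_0^\infty\frac{\mu^2|\Pi|^2|\hat h|^2\,d\omega}{(\mu|\Pi|^2+|B|^2)^2},\qquad \|b_\mu\|^2=\frac1\pi\int_0^\infty\frac{|B|^2|\hat h|^2\,d\omega}{(\mu|\Pi|^2+|B|^2)^2}.$$

We split both integrals at $\omega_\mu/2$.

Below this point we use

$$|B|^{-2}\le e^{\beta\omega},\qquad |\Pi|^2\le1+|B|^2,\qquad |\hat h|^2\le\text{const}\,e^{-\gamma\beta\omega}.$$

The integrands are then $O(\mu^2e^{(2-\gamma)\beta\omega})$ and $O(e^{(1-\gamma)\beta\omega})$. They contribute $O(\mu^{1+\gamma/2})$ and $O(\mu^{(\gamma-1)/2})$, respectively.

Above this point, as $\mu\to0$, we have uniformly

$$|\Pi|\sim1,\qquad |B|^2\sim4e^{-\beta\omega},\qquad |\hat h|^2\sim K^2\omega^{-2\nu}e^{-\gamma\beta\omega}.$$

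Substitute $s=4e^{-\beta\omega}/\mu$. The factor $(\omega_\mu/\omega)^{2\nu}$ is at most $2^{2\nu}$ and tends to 1 for fixed $s$. Dominated convergence reduces the two integrals to

$$\int_0^\infty\frac{s^{\gamma-1}\,ds}{(1+s)^2}=\frac{(1-\gamma)\pi}{\sin\pi\gamma},\qquad \int_0^\infty\frac{s^{\gamma}\,ds}{(1+s)^2}=\frac{\gamma\pi}{\sin\pi\gamma}.$$

The resulting terms dominate the low frequency contributions, so

$$\|e_\mu\|^2\sim(1-\gamma)D\,\mu^{\gamma}\left(\log\frac1\mu\right)^{-2\nu},\qquad \|b_\mu\|^2\sim\gamma D\,\mu^{\gamma-1}\left(\log\frac1\mu\right)^{-2\nu}. \tag{5.5}$$

Set $\epsilon=\|e_\mu\|^2$, so that $\log(1/\epsilon)\sim\gamma\log(1/\mu)$. Eliminating $\mu$ by means of Eqs. (4.3) and (5.5) gives Eq. (5.4). ∎

Every scheme that approaches both boundary conditions must therefore radiate an energy that diverges at least like

$$\epsilon^{-(1-\gamma)/\gamma}\left(\log\frac1\epsilon\right)^{-2\nu/\gamma},$$

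and the solutions (4.2) attain this rate. By Eq. (3.8), the power $(1-\gamma)/\gamma$ is asymptotic to $12\eta$ at small yield and to $c_0\eta/12$ at large yield.

## VI. DISCUSSION

The retarded problem for finite energy perturbations of Schwarzschild is now solved for each multipole. The event horizon carries free data for the advanced problem, but the absence of incoming radiation forces those data to be analytic in a strip of half-width $4\pi M$.

For the close limit data of Ref. [2] the answer is negative: the exact retarded solution does not exist. The change of horizon data made in the two stage method [4] is unavoidable, and that method is optimal for its own size of error. Equation (4.2) gives the optimal solution for every smaller error, and Eq. (5.4) gives the cost. Horizon models intended to have exactly retarded solutions can instead be built from their jump, as in Eq. (5.1).

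Our results are linear and concern a nonrotating final black hole. The existence statements do not assert transversal smoothness at the horizons, which is a separate question [8]. The nonexistence statements require no such smoothness. We have not treated Kerr or the nonlinear problem.

## References

[1] R. H. Price and J. Pullin, Phys. Rev. Lett. **72**, 3297 (1994).

[2] M. Campanelli, R. Gómez, S. Husa, J. Winicour and Y. Zlochower, Phys. Rev. D **63**, 124013 (2001).

[3] L. Lehner, N. T. Bishop, R. Gómez, B. Szilágyi and J. Winicour, Phys. Rev. D **60**, 044005 (1999).

[4] S. Husa, Y. Zlochower, R. Gómez and J. Winicour, "Retarded radiation from colliding black holes in the close limit," arXiv:gr-qc/0108075.

[5] S. Ma and L. Zhang, Commun. Math. Phys. **401**, 333 (2023); P. Millet, arXiv:2302.06946.

[6] J.-P. Nicolas, arXiv:1312.1386; M. Dafermos, I. Rodnianski and Y. Shlapentokh-Rothman, Ann. Sci. Éc. Norm. Supér. **51**, 371 (2018).

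[7] H. Masaood, arXiv:2007.13658 and arXiv:2211.07462.

[8] H. Masaood, arXiv:2607.06668.

[9] C. Kehle and Y. Shlapentokh-Rothman, arXiv:1804.05438.

[10] A. Ribes Metidieri, B. Bonga and B. Krishnan, arXiv:2501.08964; A. Ashtekar and B. Krishnan, arXiv:2502.11825.

[11] L. Motl and A. Neitzke, Adv. Theor. Math. Phys. **7**, 307 (2003); A. Neitzke, arXiv:hep-th/0304080.

[12] "High energy reflection coefficients of black holes and branes," arXiv:1808.02036; "Black hole reflection amplitudes via interior analytic continuation," arXiv:2612.35647.

[13] K. Martel and E. Poisson, Phys. Rev. D **71**, 104003 (2005), Secs. VI and VII.

[14] S. Chandrasekhar, *The Mathematical Theory of Black Holes* (Oxford University Press, 1983), Ch. 4.

[15] D. R. Yafaev, *Mathematical Scattering Theory: Analytic Theory* (American Mathematical Society, 2010), Ch. 5; M. Reed and B. Simon, *Methods of Modern Mathematical Physics III* (Academic Press, 1979), Sec. XI.10.

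[16] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).

[17] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944).

[18] R. E. A. C. Paley and N. Wiener, *Fourier Transforms in the Complex Domain* (American Mathematical Society, 1934), Ch. I.

[19] A. N. Tikhonov and V. Y. Arsenin, *Solutions of Ill-Posed Problems* (Winston, 1977).
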